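\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}
\title[Scattering below the unstable solitons]{Scattering below the unstable
solitons for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

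\begin{abstract}
We study the equation
\[ i\partial_t u=-\Delta u-|u|^2u+|u|^4u \]
in three dimensions. The known non-perturbative scattering theorems require the
mass to be smaller than that of the zero-energy soliton. We remove this
restriction. Each solution is compared with the ground state of least frequency
that has the same mass. Below the energy of this ground state, scattering occurs
if and only if the initial kinetic energy is also the smaller of the two. We
prove this for all masses outside a short interval, numerically contained in
$(185.10,189.68)$, and for part of the energy range inside it. It follows that
ground states are the only obstruction to scattering on a full neighbourhood of
the closure of the region found by Killip, Oh, Pocovnicu, and Vi\c{s}an.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of solutions to
\begin{equation}\label{nls}
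i\partial_tu=-\Delta u-|u|^2u+|u|^4u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
Zhang \cite{Zhang} showed that solutions are global, depend continuously on the
data in $H^1$, and conserve the momentum, the mass $M(u)=\int|u|^2\,dx$, and the
energy
\[
E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx .
\]
Two further functionals will be used throughout, the kinetic energy and the virial:
\[
G(u)=\int_{\R^3}|\nabla u|^2\,dx,\qquad
V(u)=\int_{\R^3}|\nabla u|^2-\tfrac34|u|^4+|u|^6\,dx .
\]
A solution \emph{scatters} if $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as
$t\to\pm\infty$ for some $u_\pm\in H^1$. This holds whenever
$u\in L^{10}_{t,x}(\R\times\R^3)$; see \cite[\S6]{KOPV}.

Solitons do not scatter. For each $0<\omega<\frac3{16}$ there is exactly one
positive radial $H^1$ solution $P_\omega$ of
\begin{equation}\label{sol}
-\Delta P+P^5-P^3+\omega P=0,
\end{equation}
called the ground state. We write
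\[
\mm(\omega)=M(P_\omega),\qquad \beta(u)=\|u\|_{L^6}^6/G(u),\qquad
\beta(\omega)=\beta(P_\omega).
\]
Exactly one function of the form $aP_\omega(\lambda x)$ with $a,\lambda>0$ has
$V=0$ and $\beta=\frac13$. It is the \emph{rescaled soliton} $R_\omega$.

Killip, Oh, Pocovnicu, and Vi\c{s}an \cite{KOPV} introduced the region
\[
\RR=\{(m,e):0<m<M(Q_1),\ 0<e<E^V_{\min}(m)\}.
\]
Here $Q_1$ is a ground state of zero energy and least mass, and $E^V_{\min}(m)$
is the infimum of the energy over functions of mass $m$ and zero virial. This
infimum is finite precisely when $m\geq m_0:=\frac4{3\sqrt3}M(Q_1)$. The boundary
of $\RR$ is marked partly by ground states and partly by rescaled solitons. The
best scattering result known to us is the following; its second part is due to
Killip, Murphy, and Vi\c{s}an.

\begin{theorem}[\cite{KOPV,KMV}]\label{T:old}
Solutions with $(M(u),E(u))\in\RR$ scatter. The same holds on an open set
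$\mathcal B\supseteq\RR$ that contains a strip $(0,m)\times(0,\infty)$ with
$m>m_0$, as well as each point of $\partial\RR$ not achieved by a soliton.
\end{theorem}

Ardila and Murphy \cite{AM} studied solutions lying exactly on the soliton part
of $\partial\RR$. None of these results applies when $M(u)>M(Q_1)$. There,
as observed in \cite{KOPV}, mass and energy alone cannot tell scattering
solutions from the others. We show that the kinetic energy of the initial data
supplies the missing information, up to a sharp energy threshold.

Let $m_s=\min\mm$ be the least mass of a ground state. For $m\geq m_s$, define
\[
\omega(m)=\min\{\omega:\mm(\omega)=m\},\qquad
E^*(m)=E(P_{\omega(m)}),\qquad G^*(m)=G(P_{\omega(m)}).
\]
For $0<m<m_s$, set $\omega(m)=\frac3{16}$ and $E^*(m)=G^*(m)=\infty$. In the
mass/energy diagram of \cite{KOPV}, the graph of $E^*$ is the upper, unstable
branch of solitons.

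Let $\omega_{1/3}$ be the least frequency with $\beta(\omega)=\frac13$, and let
$m_{1/3}$ and $e_{1/3}$ be the mass and energy of $P_{\omega_{1/3}}$. Lastly, for
$\delta\geq0$ let
\[
\Z_\delta=\bigl\{(m,e): m\geq M(R_\omega)+\delta\text{ and }
e\geq E(R_\omega)+\delta\text{ for some }\omega\geq\omega_{1/3}\bigr\}.
\]
By Theorem~\ref{T:facts} below,
$\Z_\delta\subseteq[m_0+\delta,\infty)\times[e_{1/3}+\delta,\infty)$. For
orientation, the numerics of \cite{KOPV} give
\[
m_0\approx185.10,\quad m_s\approx189.46,\quad m_{1/3}\approx189.68,\quad
M(Q_1)\approx240.45 .
\]
These values play no role in the proofs.

\begin{theorem}\label{T:main}
There exists $\delta>0$ with the following property. Let $u$ solve \eqref{nls},
with mass $m>0$ and energy $e<E^*(m)$.

\textup{(i)} Suppose $G(u_0)<G^*(m)$, and suppose that either
$m\geq m_{1/3}-\delta$ or $(m,e)\notin\Z_\delta$. Then
\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\leq C(m,e),
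\]
and so $u$ scatters.

\textup{(ii)} Suppose $G(u_0)\geq G^*(m)$. Then
$\|u(t)\|_{L^4}^4\geq\frac23G^*(m)$ for all $t\in\R$, and so $u$ scatters in
neither time direction.
\end{theorem}

Thus for every mass outside $[m_0+\delta,m_{1/3}-\delta)$, the theorem decides
which solutions with $E<E^*(M)$ scatter. No symmetry is assumed. The threshold
is attained by the soliton $P_{\omega(m)}$, which does not scatter.

For all $m\geq m_{1/3}$ we have $E^*(m)>\max\{0,E^V_{\min}(m)\}$; compare
\cite[Theorem~5.6]{KOPV}. So the energy range is larger than that of
Theorem~\ref{T:old} at each such mass. By \cite[Theorem~2.2(iv)]{KOPV}, the
product $mE^*(m)$ converges as $m\to\infty$ to the mass-energy threshold of the
focusing cubic equation \cite{HR,DHR}.

Our result also improves Theorem~\ref{T:old} in its own terms.

\begin{corollary}\label{C:main}
Let $m,e>0$ and $(m,e)\notin\Z_\delta$. All solutions with $M(u)\leq m$ and
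$E(u)\leq e$ scatter if and only if no ground state obeys these two
inequalities. Moreover, $\Z_\delta$ is at distance at least $\delta$ from $\RR$.
\end{corollary}

This determines the scattering region exactly on a uniform neighbourhood of
$\overline\RR$. In particular, it covers the points of $\partial\RR$ where ground
states give way to rescaled solitons, which are excluded in \cite{KMV}.
Numerically there is one such point. The corollary shows that the curve of ground
states remains the true frontier for some distance beyond it.

The statement one would most like to have is the following.

\begin{conjecture}\label{Conj}
Theorem~\ref{T:main}\textup{(i)} holds with no restriction on $(m,e)$ other than
$e<E^*(m)$. In particular, every solution with $M(u)<m_s$ scatters.
\end{conjecture}

We have not proved this. The pairs left open satisfy
$m_0+\delta\leq m<m_{1/3}-\delta$ and $e\geq e_{1/3}+\delta$. Our $\delta$ comes
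from a compactness argument and is not effective.

We now outline the proof. In Section~\ref{S:trap} we use the variational
characterization of $P_\omega$ to build invariant sets, which we call wells, in
the spirit of Payne and Sattinger \cite{PS}. The same characterization is used in
\cite{AM} to trap the kinetic energy at threshold. In Section~\ref{S:vir} we show
that the virial is non-negative on a well unless a rescaled soliton has strictly
smaller mass and energy. Section~\ref{S:min} runs the Kenig--Merle argument
\cite{KM} inside a well, using the machinery of \cite{KOPV}. It produces an
almost periodic solution whose virial has time average zero.

The remaining task is to exclude such a solution where the virial changes sign.
Away from solitons we integrate the virial over unit time intervals, as in
\cite{KMV}. This gives no lower bound near a soliton. The difficulty is real:
when $\beta(\omega(m))>\frac13$, the data in Theorem~\ref{T:main}(i) with energy
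near $E^*(m)$ include functions of negative virial close to $P_{\omega(m)}$.

In Section~\ref{S:near} we therefore bound the total virial accumulated during a
passage near the soliton, however long the passage lasts. This combines the
modulation analysis of \cite{DM,DR} with an instability functional of the type
used in \cite{SS,GSS}. Section~\ref{S:imp} shows that each excursion away from
the soliton gains more than a passage can lose. That accounting is modelled on
the one-pass theorem of Nakanishi and Schlag \cite{NS}.

We do not use the two monotonicity conjectures of \cite{KOPV}, proofs of which
are announced in \cite{ZWZ}.

\subsection{Notation}
We write $\ip{\cdot,\cdot}$ for the real $L^2$ pairing and
\[
\OO_\omega=\{e^{i\theta}P_\omega(\cdot-y):\theta\in\R,\ y\in\R^3\}.
\]
Elements of $\OO_\omega$ are also called ground states. The mass-preserving
dilation $u^\lambda(x)=\lambda^{3/2}u(\lambda x)$ satisfies
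\begin{equation}\label{dil}
\lambda\partial_\lambda E(u^\lambda)=V(u^\lambda),\qquad
\partial_\lambda V(u^\lambda)\big|_{\lambda=1}=3V(u)+[3\beta(u)-1]G(u).
\end{equation}
Results from \cite{KOPV,KMV} are numbered as in the arXiv versions.

\section{Solitons and energy trapping}\label{S:trap}

Let $p_\omega(u)=\frac16|u|^6-\frac14|u|^4+\frac\omega2|u|^2$ and
\[
S_\omega(u)=E(u)+\tfrac\omega2M(u)=\tfrac12G(u)+\int p_\omega(u)\,dx,
\qquad d(\omega)=S_\omega(P_\omega).
\]
We begin by collecting what we need from \S2, Theorem~5.2, and Lemma~5.5 of
\cite{KOPV}.

\begin{theorem}[\cite{KOPV}]\label{T:facts}
\textup{(i)} Every non-zero, non-negative $H^1$ solution of \eqref{sol} with
$\omega\in\R$ has $0<\omega<\frac3{16}$ and is a translate of $P_\omega$. The map
$\omega\mapsto P_\omega$ is real analytic, and
\[
V(P_\omega)=0,\qquad G(P_\omega)=3d(\omega)=-6\int p_\omega(P_\omega)\,dx,
\qquad d'(\omega)=\tfrac12\mm(\omega).
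\]

\textup{(ii)} As $\omega\to0$, we have $d\sim\sqrt\omega$, $\mm\to\infty$, and
$\beta\to0$. As $\omega\to\frac3{16}$, all of $d$, $\mm$, and $\beta$ tend to
infinity. If $\beta(\omega)\leq\frac13$, then $\mm'(\omega)<0$.

\textup{(iii)} For $u\in H^1\setminus\{0\}$,
\begin{equation}\label{sharp}
-\int p_\omega(u)\,dx\leq\frac{G(u)^3}{6\,G(P_\omega)^2},
\end{equation}
with equality only for spatial dilates of elements of $\OO_\omega$.

\textup{(iv)} The operator $\LL=-\Delta+\omega-3P_\omega^2+5P_\omega^4$ has
exactly one negative eigenvalue, which is simple. Its kernel is spanned by the
components of $\nabla P_\omega$. Moreover,
$\LL(x\cdot\nabla P_\omega)=-2\Delta P_\omega$ and
$\LL\,\partial_\omega P_\omega=-P_\omega$.

\textup{(v)} We have $M(R_\omega)\geq m_0$ and
$R_{\omega_{1/3}}=P_{\omega_{1/3}}$. The map $\omega\mapsto E(R_\omega)$ is
strictly increasing, and $E^V_{\min}$ is non-increasing.
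\end{theorem}

Part (i) incorporates the symmetry theorem of \cite{GNN}. Inequality
\eqref{sharp} is the dilation-invariant form of the statement that a dilate of
$P_\omega$ minimizes $G$ subject to $\int p_\omega=-1$.

By (i) and (ii), each $u\neq0$ determines a unique frequency $\varpi(u)$ with
$G(P_{\varpi(u)})=G(u)$. It is a continuous, increasing function of $G(u)$. We put
$\varpi(0)=0$, $d(0)=0$, and
\[
\phi_m(\omega)=d(\omega)-\tfrac\omega2m,\qtq{so that}
\phi_m'(\omega)=\tfrac12[\mm(\omega)-m].
\]
Note that $\phi_m(\omega)=E(P_\omega)$ whenever $\mm(\omega)=m$. The function
$\phi_m$ increases strictly from $0$ to $E^*(m)$ on $(0,\omega(m))$. Since
$\omega(m)$ and $\phi_m$ are non-increasing in $m$, so is $E^*(m)$.

By (ii), $\mm'<0$ on $(0,\omega_{1/3}]$. Hence $\omega(m_{1/3})=\omega_{1/3}$ and
\begin{equation}\label{Estar}
E^*(m_{1/3})=e_{1/3},\qtq{and} E^*\text{ is continuous at }m_{1/3}.
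\end{equation}

\begin{lemma}[Energy barrier]\label{L:bar}
If $u\neq0$ and $M(u)\leq m$, then $E(u)\geq\phi_m(\varpi(u))$. Equality forces
$M(u)=m$ and $u\in\OO_{\varpi(u)}$.
\end{lemma}

\begin{proof}
With $\omega=\varpi(u)$, inequality \eqref{sharp} gives
$S_\omega(u)\geq\frac12G(u)-\frac16G(u)=d(\omega)$. In the case of equality, the
dilation is trivial because $G(u)=G(P_\omega)$.
\end{proof}

\begin{definition}
A pair $(m,\sigma)\in(0,\infty)\times(0,\frac3{16})$ is \emph{admissible} if
$\mm(\omega)\geq m$ for all $\omega\leq\sigma$. It is \emph{strict} if
$\mm(\omega)>m$ for all $\omega\leq\sigma$, that is, if $\sigma<\omega(m)$. The
associated \emph{well} is the closed set
\[
\W(m,\sigma)=\{u\in H^1:M(u)\leq m,\ E(u)\leq\phi_m(\sigma),\ \varpi(u)\leq\sigma\}.
\]
\end{definition}

For an admissible pair, $\phi_m$ is strictly increasing on $[0,\sigma]$, since
$\mm$ is analytic and non-constant.

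\begin{lemma}[Properties of wells]\label{L:well}
Let $(m,\sigma)$ be admissible and $\W=\W(m,\sigma)$.

\textup{(i)} There is $\eps>0$ so that $E(u)\sim G(u)$ uniformly on the set where
$M(u)\leq m+\eps$ and $\varpi(u)\leq\sigma+\eps$.

\textup{(ii)} If $u\in\W$ and $\varpi(u)=\sigma$, then $u\in\OO_\sigma$. Every
ground state in $\W$ has mass $m$. If the pair is strict, $\W$ contains no ground
state.

\textup{(iii)} $\W$ is invariant under the flow of \eqref{nls}.
\end{lemma}

\begin{proof}
The ratio $\phi_{m'}(\omega)/d(\omega)$ extends continuously to $\omega=0$ with
value $1$. It is positive when $m'=m$ and $0\leq\omega\leq\sigma$. So it is
bounded below when $m'=m+\eps$ and $\omega\leq\sigma+\eps$, for small $\eps$.
Lemma~\ref{L:bar} then gives $E\gtrsim G$. The reverse bound follows from Sobolev
embedding. This proves (i).

The first claim in (ii) is the equality case of Lemma~\ref{L:bar}. If
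$P_\omega\in\W$, then $\omega\leq\sigma$ and $\mm(\omega)\leq m$, which gives the
other two claims.

To leave $\W$, a solution must reach $\varpi=\sigma$. It is then a soliton, by
(ii), and remains in $\W$.
\end{proof}

Suppose $u_0$ has mass $m>0$, energy $e<E^*(m)$, and $G(u_0)<G^*(m)$. Then
$\varpi(u_0)<\omega(m)$ and $0<\phi_m(\varpi(u_0))\leq e$. Consequently,
\begin{equation}\label{inwell}
u_0\in\W(m,\sigma)\text{ for the unique strict pair $(m,\sigma)$ with }
\phi_m(\sigma)=e.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
By Lemma~\ref{L:bar}, $G(u(t))=G^*(m)$ would imply $e\geq E^*(m)$. Hence
$G(u(t))>G^*(m)$ for all $t$. As $e<E^*(m)<d(\omega(m))=\frac13G^*(m)$, we obtain
\[
\tfrac14\|u(t)\|_{L^4}^4\geq\tfrac12G(u(t))-e\geq\tfrac16G^*(m).
\]
On the other hand, free solutions with $H^1$ data tend to zero in $L^4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}, assuming Theorem~\ref{T:main}]
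Necessity is clear. Suppose no ground state has mass $\leq m$ and energy $\leq e$.
Let $u_0\neq0$ have mass $m'\leq m$ and energy $e'\leq e$. Then
$(m',e')\notin\Z_\delta$ and $e'<E^*(m')$. It remains to check that
$G(u_0)<G^*(m')$.

If not, then $\varpi(u_0)\geq\omega(m')$ and
$\phi_{m'}(\varpi(u_0))\leq e'<\phi_{m'}(\omega(m'))$. Since
$\phi_{m'}(\omega)\to\infty$ as $\omega\to\frac3{16}$, the minimum of $\phi_{m'}$
on $[\omega(m'),\frac3{16})$ is attained at an interior point $\omega$. There
$\mm(\omega)=m'$ and $E(P_\omega)=\phi_{m'}(\omega)\leq e'$, a contradiction.

Finally, $V(R_\omega)=0$ and the monotonicity of $E^V_{\min}$ show that
$\RR\cap\Z_0=\emptyset$. Every point within distance $\delta$ of a point of
$\Z_\delta$ lies in $\Z_0$.
\end{proof}

\section{Rescaled solitons and the virial}\label{S:vir}

The sign of the virial on a well is governed by the following condition on a pair
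$(m,e)$:
\begin{equation}\label{H}
\text{there is no $\omega\geq\omega_{1/3}$ with $M(R_\omega)<m$ and $E(R_\omega)<e$.}
\end{equation}

\begin{proposition}\label{P:vir}
Let $(m,\sigma)$ be admissible, let $e=\phi_m(\sigma)$ and $\W=\W(m,\sigma)$, and
assume \eqref{H}.

\textup{(i)} $V\geq0$ on $\W$.

\textup{(ii)} If $u\in\W\setminus\{0\}$ and $V(u)=0$, then $M(u)=m$ and
$u=e^{i\theta}|u|$ for a constant $\theta$.

\textup{(iii)} If $P_\omega\in\W$, then $\omega=\sigma$ and $\mm'(\sigma)<0$.
\end{proposition}

\begin{proof}
We start with a computation from the proof of \cite[Theorem~5.6]{KOPV}. Suppose
that $v\geq0$ is non-zero and that $a\,dE+b\,dV+c\,dM=0$ at $v$, where
$a,b,c\geq0$ are not all zero. Then $a+b>0$ and
\begin{equation}\label{EL}
-(a+2b)\Delta v+(a+6b)v^5-(a+3b)v^3+2cv=0 .
\end{equation}
Rescaling reduces this to \eqref{sol}. Thus, for some $\omega$ and $y$, we have
$v(x)=\kappa P_\omega(\lambda(x-y))$ with
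\begin{equation}\label{resc}
\kappa^2=\frac{a+3b}{a+6b},\qquad \lambda^2=\frac{(a+3b)^2}{(a+2b)(a+6b)},\qquad
\beta(\omega)=\frac{a+6b}{a+2b}\,\beta(v).
\end{equation}

(i) Suppose $u\in\W$ and $V(u)<0$. Then $u$ is not a ground state, so
$\varpi(u)<\sigma$. By \eqref{dil}, passing to $u^\lambda$ with $\lambda$ slightly
larger than $1$ lowers the energy. After also lowering the amplitude slightly, we
may assume that $m':=M(u)<m$ and $E(u)<e$.

We minimize $E$ over the non-empty set
\[
\{v\in\W\setminus\{0\}:M(v)\leq m',\ V(v)\leq0\}.
\]
This set is bounded in $H^1$. It is preserved by symmetric decreasing
rearrangement, which does not increase $E$. On it, the Gagliardo--Nirenberg
inequality gives $G(v)\leq\frac34\|v\|_{L^4}^4\lesssim G(v)^{3/2}$, so
$\|v\|_{L^4}\gtrsim1$. The compact embedding
$H^1_{\rm rad}\hookrightarrow L^4$ and weak lower semicontinuity now produce a
radial minimizer $v\geq0$.

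We have $E(v)<e$, and $\varpi(v)<\sigma$ by Lemma~\ref{L:well}(ii). Hence $v$ is a
local minimizer of $E$ subject only to $M\leq m'$ and $V\leq0$. The Fritz John
multiplier rule gives \eqref{EL} with $bV(v)=0$.

If $b=0$, then $v$ is a ground state in $\W$ of mass less than $m$. This
contradicts Lemma~\ref{L:well}(ii). If $b>0$, then $V(v)=0$. Pairing \eqref{EL}
with $x\cdot\nabla v+\frac32v$ and using \eqref{dil} gives $\beta(v)=\frac13$.
Thus $v=R_\omega$. By \eqref{resc} we have $\beta(\omega)>\frac13$, so
$\omega>\omega_{1/3}$. This contradicts \eqref{H}.

(ii) The rescaling $u\mapsto\mu^{-1/2}u(x/\mu)$ preserves $G$ and the $L^6$ norm.
It multiplies $M$ by $\mu^2$ and $\|u\|_{L^4}^4$ by $\mu$. If $M(u)<m$, taking
$\mu$ slightly larger than $1$ would give an element of $\W$ with negative virial.
So $M(u)=m$.

If $\varpi(u)=\sigma$, then $u\in\OO_\sigma$ and we are done. Otherwise, note that
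$|u|\in\W$ and $V(|u|)\leq V(u)=0$. By (i), $V(|u|)=0$ and so $G(|u|)=G(u)$. Also
by (i), $|u|$ is a local minimizer of $V$ subject to $M\leq m$ and $E\leq e$.
Hence $|u|$ solves an equation of the form \eqref{EL}, and so it is smooth and
positive. The identity
\[
|\nabla u|^2=\bigl|\nabla|u|\bigr|^2+|u|^2\bigl|\nabla(u/|u|)\bigr|^2
\]
then shows that $u/|u|$ is constant.

(iii) We know that $\omega\leq\sigma$ and $\mm(\omega)=m$. Suppose that
$\beta(\omega)>\frac13$. For $\omega'<\omega$, let $f=P_{\omega'}(\cdot/\mu)$ with
$\mu^3=m/\mm(\omega')\leq1$. Then $M(f)=m$, $\varpi(f)<\sigma$, and
\[
S_{\omega'}(f)=\bigl(\tfrac\mu2-\tfrac{\mu^3}6\bigr)G(P_{\omega'})\leq d(\omega'),
\qtq{so} E(f)\leq\phi_m(\omega')<e .
\]
Moreover, $f\to P_\omega$ in $H^1$ as $\omega'\to\omega$.

By \eqref{dil}, the function $\lambda\mapsto V(P_\omega^\lambda)$ has a simple
zero with positive slope at $\lambda=1$. So for $\omega'$ near $\omega$, the
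function $\lambda\mapsto V(f^\lambda)$ is strictly increasing on a fixed interval
about $1$ and vanishes at an interior point $\lambda_0$. Again by \eqref{dil},
$E(f^\lambda)\leq E(f)$ for $\lambda$ between $1$ and $\lambda_0$. Hence
$E(f^\lambda)<e$ on an open interval containing both points.

By Lemma~\ref{L:bar}, $\varpi(f^\lambda)$ cannot equal $\sigma$ on that interval,
so $f^\lambda\in\W$ there. But $V(f^\lambda)<0$ just to the left of $\lambda_0$,
contradicting (i).

Therefore $\beta(\omega)\leq\frac13$, and so $\mm'(\omega)<0$. As
$\mm\geq m=\mm(\omega)$ on $(0,\sigma]$, this forces $\omega=\sigma$.
\end{proof}

\section{Existence of a minimal blowup solution}\label{S:min}

In this section we make no assumption on the sign of the virial.

\begin{proposition}\label{P:min}
Let $(m,\sigma)$ be strict. Suppose that the $L^{10}_{t,x}(\R\times\R^3)$ norms of
solutions with data in $\W=\W(m,\sigma)$ are not uniformly bounded. Then there is
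a non-zero solution $u$ in $\W$ with
\begin{equation}\label{avg}
\lim_{T\to\infty}\frac1T\int_0^TV(u(t))\,dt=0 .
\end{equation}
\end{proposition}

The dispersive input comes from \cite{KOPV}, and we state it in the form that we
need. By Theorem~7.5 there, a bounded sequence $u_n(0)$ in $H^1$ has, along a
subsequence, a profile decomposition
\[
u_n(0)=\sum_{j=1}^J\phi_n^j+w_n^J,\qquad
\lim_{J}\limsup_{n\to\infty}\|e^{it\Delta}w_n^J\|_{L^{10}_{t,x}}=0 .
\]
The functionals $M$, $E$, and $G$ decouple asymptotically; for $G$, see
Proposition~7.2 there. Each profile either concentrates at scales tending to zero,
or has \emph{unit scale}:
\[
\phi_n^j=[e^{it_n^j\Delta}\phi^j](\cdot-x_n^j),\qquad
\phi^j\in H^1,\qquad t_n^j\equiv0\ \text{ or }\ t_n^j\to\pm\infty .
\]
To a unit-scale profile one associates the solution $v^j$ of \eqref{nls} with
$\|v^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|_{H^1}\to0$.

Suppose that $E\sim G$ for all profiles and remainders when $n$ is large, with
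uniform constants. The two cases in the proof of \cite[Proposition~9.1]{KOPV}
establish the following for the solutions $u_n$.

\smallskip
(A) If every unit-scale $v^j$ belongs to $L^{10}_{t,x}$, then
$\limsup\|u_n\|_{L^{10}_{t,x}}<\infty$.

(B) If there is a single profile, it has unit scale, $w_n^1\to0$ in $H^1$, and
$t_n^1\to\pm\infty$, then the $L^{10}_{t,x}$ norm of $u_n$ over the half-line
$\pm t\geq0$ tends to zero.
\smallskip

Statement (A) is the content of Lemmas~9.2--9.5 and Proposition~6.3 there. The
required bounds on the individual profiles come from the small data theory for
all but finitely many $j$. For the others they come from the hypothesis or, for
concentrating profiles, from Proposition~8.3 there, which has no size restriction.

\begin{proof}[Proof of Proposition~\ref{P:min}]
Let $D=M+E$. By Lemma~\ref{L:well}(i), $D(u)\sim\|u\|_{H^1}^2$ on $\W$. Let $D_c$
be the supremum of those $D'$ for which solutions in $\W\cap\{D\leq D'\}$ obey a
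uniform $L^{10}_{t,x}$ bound. It is finite by hypothesis and positive by the small
data theory \cite[Proposition~6.1]{KOPV}.

We first prove a Palais--Smale condition. Let $u_n$ be solutions in $\W$ with
$D(u_n)\to D_c$ whose $L^{10}_{t,x}$ norms over $t\geq0$ and over $t\leq0$ both
diverge. We claim that a subsequence of $u_n(0)$ converges in $H^1$ modulo
translations.

Choose $\eps$ as in Lemma~\ref{L:well}(i), small enough that $(m,\sigma+\eps)$ is
strict. By the decoupling of $M$ and $G$, each profile and remainder has
$M\leq m+\eps$ and $\varpi\leq\sigma+\eps$ for large $n$. So $E\sim G$ for all of
them, and in particular their energies are non-negative. By (A), some unit-scale
$v^j$ has infinite $L^{10}_{t,x}$ norm.

Decoupling gives $M(v^j)\leq m$, $E(v^j)\leq\phi_m(\sigma)$, and
$\varpi(v^j(t_n^j))\leq\sigma+\eps$ for large $n$. Since $\phi_m$ is strictly
increasing on $[0,\sigma+\eps]$, Lemma~\ref{L:bar} improves the last bound to
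$\varpi(v^j(t_n^j))\leq\sigma$. Thus $v^j$ lies in $\W$, and so $D(v^j)\geq D_c$.

By decoupling once more, there are no other profiles and the remainder tends to
zero in $H^1$. Now (B) forces $t_n^j\equiv0$, which proves the claim.

By the definition of $D_c$ and time translation, a sequence $u_n$ as above exists.
Let $u$ be the solution whose data is the limit just found. It lies in $\W$ and
has $D(u)=D_c$. By stability \cite[Proposition~6.3]{KOPV}, its $L^{10}_{t,x}$ norm
is infinite in both time directions. Applying the claim to arbitrary time
translates of $u$ shows that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^1$
for some function $x(t)$.

The momentum of $u$ is zero. Otherwise a Galilei boost would lower $G$ and $E$
while preserving the mass and the spacetime norm. The boosted solution would lie
in $\W$ and have $D<D_c$.

Precompactness and zero momentum imply $x(t)=o(t)$; these are the only properties
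used in the proof of \cite[Proposition~10.2]{KOPV}. Finally,
\cite[Proposition~2.1]{KMV} states that \eqref{avg} holds for every solution that
is precompact modulo translations $x(t)=o(t)$.
\end{proof}

\section{Dynamics near an unstable soliton}\label{S:near}

The next estimate uses the slope of the mass curve in place of the sign of the
virial.

\begin{proposition}\label{P:near}
Suppose $\mm'(\sigma)<0$. There exist $\eps_0,C_0>0$ so that the following holds
for all $\omega$ near $\sigma$. Let $u$ be a solution with $M(u)=M(P_\omega)$ and
$E(u)\leq E(P_\omega)$, and put
\[
\gamma(t)=G(P_\omega)-G(u(t)),\qquad
\rho(t)=\operatorname{dist}_{H^1}(u(t),\OO_\omega).
\]
If $\gamma\geq0$ and $\rho\leq\eps_0$ on $[t_1,t_2]$, then
\begin{equation}\label{pass}
\int_{t_1}^{t_2}|V(u(t))|+\gamma(t)\,dt\leq C_0\bigl[\rho(t_1)+\rho(t_2)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P_\omega$ and $\|\cdot\|=\|\cdot\|_{H^1}$. All constants below are
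uniform for $\omega$ near $\sigma$, by continuity. For small $\eps_0$, the
implicit function theorem provides $C^1$ functions $\theta(t)$ and $y(t)$ with
\[
u(t,x)=e^{i\theta(t)}[P+z(t)](x-y(t)),\qquad z=z_1+iz_2,\qquad \|z\|\sim\rho,
\]
and $\ip{z_1,\nabla P}=0$, $\ip{z_2,P}=0$.

We first show that $\|z\|\sim\gamma$. The operator $\LL_-=-\Delta+\omega-P^2+P^4$
annihilates the positive function $P$, so it is coercive on the orthogonal
complement of $P$. Next, $Y=x\cdot\nabla P$ satisfies
\[
\ip{\LL Y,Y}=-2\ip{\Delta P,Y}=-G(P)<0 .
\]
By Theorem~\ref{T:facts}(iv), $\LL$ is therefore coercive on functions orthogonal
to both $\nabla P$ and $\LL Y=-2\Delta P$. Expanding $S_\omega$ about $P$ gives
\begin{align*}
0\geq S_\omega(u)-S_\omega(P)
&=\tfrac12\ip{\LL z_1,z_1}+\tfrac12\ip{\LL_-z_2,z_2}+O(\|z\|^3)\\
&\geq c\|z\|^2-C\ip{\nabla P,\nabla z_1}^2 .
\end{align*}
We also have
\begin{equation}\label{gam}
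\gamma=-2\ip{\nabla P,\nabla z_1}+O(\|z\|^2),\qquad \ip{P,z_1}=O(\|z\|^2),
\end{equation}
the latter because $M(u)=M(P)$. Hence $\|z\|\sim\gamma$. As $V(P)=0$, it follows
that $|V(u)|\lesssim\gamma$.

The equation for $u$ becomes
\begin{align*}
\partial_tz_1&=\LL_-z_2+(\dot\theta-\omega)z_2+\dot y\cdot\nabla(P+z_1)
 +O_{H^{-1}}(\|z\|^2),\\
-\partial_tz_2&=\LL z_1+(\dot\theta-\omega)(P+z_1)-\dot y\cdot\nabla z_2
 +O_{H^{-1}}(\|z\|^2).
\end{align*}
Pairing these with $\nabla P$ and $P$, respectively, yields
$|\dot\theta-\omega|+|\dot y|\lesssim\|z\|$.

Now define
\[
\eta=x\cdot\nabla P+\frac{3\mm(\omega)}{\mm'(\omega)}\,\partial_\omega P_\omega\in H^1 .
\]
Then $\ip{\eta,P}=-\frac32\mm(\omega)+\frac32\mm(\omega)=0$, and $\LL\eta$ differs
from $-2\Delta P$ by a multiple of $P$. Using \eqref{gam}, we obtain
\[
\frac{d}{dt}\ip{\eta,z_2}=-\ip{\LL\eta,z_1}+O(\|z\|^2)
=\gamma+O(\gamma^2)\geq\tfrac12\gamma ,
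\]
provided $\eps_0$ is small. Since $|\ip{\eta,z_2}|\lesssim\rho$, integrating in
time proves \eqref{pass}.
\end{proof}

\section{Impossibility of minimal blowup solutions}\label{S:imp}

We now show that the averaged virial is positive, and that this survives a small
violation of \eqref{H}.

\begin{proposition}\label{P:pos}
Let $(m_n,\sigma_n)$ be strict pairs converging to
$(m,\sigma)\in(0,\infty)\times(0,\frac3{16})$. Put $e_n=\phi_{m_n}(\sigma_n)$ and
$e=\phi_m(\sigma)$, and assume that $(m,e)$ obeys \eqref{H}. Let $u_n$ be
solutions in $\W(m_n,\sigma_n)$ with mass $m_n$ and energy $e_n$. Then for all
large $n$,
\[
\liminf_{N\to\infty}\frac1N\int_0^NV(u_n(t))\,dt>0 ,
\]
where $N$ runs over the integers.
\end{proposition}

The limit pair $(m,\sigma)$ is admissible, so Proposition~\ref{P:vir} applies to
$\W=\W(m,\sigma)$. We keep this notation in the next two lemmas, which extend
arguments from \cite[\S3]{KMV}. Both apply equally to subsequences.

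\begin{lemma}\label{L:cpt}
If $\limsup V(u_n(s_n))\leq0$ for some times $s_n$, then a subsequence of
$u_n(s_n)$ converges in $H^1$, modulo translations, to a non-zero element of $\W$.
\end{lemma}

\begin{proof}
Let $f_n=u_n(s_n)$, which is bounded in $H^1$. Since $e_n\to e>0$, we have
$G(f_n)\gtrsim1$. The hypothesis then gives $\|f_n\|_{L^4}\gtrsim1$ for large $n$.
By \cite[Lemma~I.1]{Lions}, after translating and passing to a subsequence, $f_n$
converges weakly and almost everywhere to some $f\neq0$.

Put $h_n=f_n-f$. By the Brezis--Lieb lemma \cite{BL}, each of $M,G,E,V$ evaluated
at $f_n$ equals the sum of its values at $f$ and $h_n$, up to $o(1)$. In
particular, $M(h_n)<m$ and $\varpi(h_n)<\sigma$ for large $n$. So $E(h_n)\geq0$,
by Lemma~\ref{L:well}(i). This shows that $f\in\W$. Then $E(f)>0$, and so
$h_n\in\W$ for large $n$ as well.

Proposition~\ref{P:vir}(i) now gives $V(f)\geq0$ and $V(h_n)\geq0$. Hence
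$V(f)=0$ and $V(h_n)\to0$. By part (ii) of that proposition, $M(f)=m$. Thus
$h_n\to0$ in $L^2$, and by interpolation in $L^4$. Finally,
$G(h_n)\leq V(h_n)+\frac34\|h_n\|_{L^4}^4\to0$.
\end{proof}

\begin{lemma}\label{L:unit}
If $\limsup\int_{k_n}^{k_n+1}V(u_n(t))\,dt\leq0$ for some times $k_n$, then
$P_\sigma\in\W$ and $\operatorname{dist}_{H^1}(u_n(k_n),\OO_\sigma)\to0$ along a
subsequence.
\end{lemma}

\begin{proof}
We may take $k_n=0$. Choose $s_n\in[0,1]$ with
$V(u_n(s_n))\leq\int_0^1V(u_n)\,dt$. By Lemma~\ref{L:cpt} and continuous
dependence, spatial translates of a subsequence of $u_n$ converge in
$C([0,1];H^1)$ to a non-zero solution $w$ in $\W$.

We have $V(w(t))\geq0$ and $\int_0^1V(w)\,dt\leq0$, so $V(w(t))=0$ on $[0,1]$. By
Proposition~\ref{P:vir}(ii), each $w(t)$ has constant phase. Therefore
\[
\partial_t|w|^2=-2\nabla\cdot\operatorname{Im}(\bar w\nabla w)=0,
\]
and $w(t)=e^{i\theta(t)}f$ for a fixed $f\geq0$. Substituting into \eqref{nls}
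shows that $f$ solves \eqref{sol} for some frequency. So $f$ is a ground state in
$\W$, and Proposition~\ref{P:vir}(iii) gives $f\in\OO_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:pos}]
Write $I_n(k)=\int_k^{k+1}V(u_n(t))\,dt$. If $P_\sigma\notin\W$, then
Lemma~\ref{L:unit} gives $c>0$ so that $I_n(k)\geq c$ for all $k$ and all large
$n$. This settles that case.

Suppose $P_\sigma\in\W$. Then $\mm(\sigma)=m$ and $\mm'(\sigma)<0$. For large $n$
there are frequencies $\omega_n\to\sigma$ with $\mm(\omega_n)=m_n$. Strictness
gives $\sigma_n<\omega_n$. As $\mm$ is decreasing near $\sigma$, the function
$\phi_{m_n}$ increases on $[\sigma_n,\omega_n]$. Therefore $e_n<E(P_{\omega_n})$
and
\[
G(P_{\omega_n})-G(u_n(t))\geq\kappa_n:=G(P_{\omega_n})-G(P_{\sigma_n})>0
\qtq{for all} t.
\]
Let $\rho_n(t)=\operatorname{dist}_{H^1}(u_n(t),\OO_{\omega_n})$. We will use three
facts.

\smallskip
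(a) For each $\eps>0$ there is $c(\eps)>0$ so that, for large $n$,
$\rho_n(k)>\eps$ implies $I_n(k)\geq c(\eps)$. This follows from
Lemma~\ref{L:unit}.

(b) For each $\eps>0$ there is $\eps'\in(0,\eps)$ so that, for large $n$,
$\rho_n(k)\leq\eps'$ implies $\rho_n\leq\eps$ on $[k,k+1]$. This is continuous
dependence at the soliton $P_\sigma$.

(c) For large $n$, if $\rho_n\leq\eps_0$ on $[t_1,t_2]$, then
Proposition~\ref{P:near} gives
\[
\int_{t_1}^{t_2}V(u_n)\,dt\geq\kappa_n(t_2-t_1)-C_0[\rho_n(t_1)+\rho_n(t_2)].
\]

Let $\eps_1$ be the value of $\eps'$ that (b) provides for $\eps=\eps_0$. Let
$\eps_2$ be the value it provides for $\eps=\min\{\eps_1,c(\eps_1)/(4C_0)\}$. Fix
$n$ large enough for these choices. Call an integer $k\in[0,N)$ \emph{far} if
$\rho_n(k)>\eps_1$ and \emph{close} if $\rho_n(k)\leq\eps_2$. The integers that
are not far split into maximal runs of consecutive integers.

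Consider a run that contains close integers, and let $k_1\leq k_2$ be the first
and last of them. By (b), $\rho_n\leq\eps_0$ on $[k_1,k_2+1]$, and
$\rho_n\leq c(\eps_1)/(4C_0)$ at both endpoints. So (c) yields
\[
\sum_{k=k_1}^{k_2}I_n(k)\geq\kappa_n(k_2+1-k_1)-\tfrac12c(\eps_1).
\]
All other members of runs are not close, and so have $I_n(k)\geq c(\eps_2)$.

Every run, except possibly the last, is followed by a far integer $k$, for which
$I_n(k)\geq c(\eps_1)$. Half of this amount cancels the loss from the preceding
run. Summing, we find
\[
\int_0^NV(u_n(t))\,dt\geq
N\min\bigl\{\kappa_n,\ c(\eps_2),\ \tfrac12c(\eps_1)\bigr\}-\tfrac12c(\eps_1).
\]
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
We claim there is $\delta_0>0$ so that a uniform $L^{10}_{t,x}$ bound holds on
$\W(m,\sigma)$ whenever $(m,\sigma)$ is strict and
$(m,\phi_m(\sigma))\notin\Z_{\delta_0}$.

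Suppose not. For each $n$, apply Proposition~\ref{P:min} to a well that violates
the claim with $\delta_0=1/n$. We obtain a non-zero solution $u_n$ obeying
\eqref{avg}. Its mass $m_n$ and energy $e_n$ are at most those defining the well,
so
\begin{equation}\label{notZ}
(m_n,e_n)\notin\Z_{1/n}.
\end{equation}
The frequency defining the well still forms a strict pair with the smaller mass
$m_n$. Hence $e_n<E^*(m_n)$ and $G(u_n(0))<G^*(m_n)$. By \eqref{inwell}, $u_n$ lies
in $\W(m_n,\sigma_n)$ for a strict pair with $\phi_{m_n}(\sigma_n)=e_n$.

Next we confine these parameters to a compact set. Proposition~\ref{P:pos},
applied to a constant sequence, shows that \eqref{H} fails for each $(m_n,e_n)$.
By Theorem~\ref{T:facts}(v), this gives $m_n>m_0$ and $e_n>e_{1/3}$. Since
$e_n<E^*(m_n)$ and $E^*$ is non-increasing, \eqref{Estar} forces $m_n<m_{1/3}$.
Moreover,
\[
V(u)=2E(u)+\int\tfrac23|u|^6-\tfrac14|u|^4\,dx\geq2E(u)-\tfrac3{128}M(u),
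\]
so \eqref{avg} implies $e_n\leq\frac3{256}m_n$. Thus
$d(\sigma_n)=e_n+\frac12\sigma_nm_n$ is bounded above and away from zero.

Along a subsequence, then,
$(m_n,\sigma_n)\to(m,\sigma)\in(0,\infty)\times(0,\frac3{16})$. By \eqref{notZ},
the pair $(m,\phi_m(\sigma))$ obeys \eqref{H}. Proposition~\ref{P:pos} now
contradicts \eqref{avg} for large $n$. This proves the claim.

By \eqref{Estar} and the monotonicity of $E^*$, we can choose
$0<\delta\leq\delta_0$ so that $E^*(m)<e_{1/3}+\delta_0$ for all
$m\geq m_{1/3}-\delta$. Either alternative in Theorem~\ref{T:main}(i) then implies
$(m,e)\notin\Z_{\delta_0}$. The theorem follows from \eqref{inwell} and the claim.
\end{proof}

\end{document}
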